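\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theoremalph}{Theorem}
\renewcommand\thetheoremalph{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\RR{{\mathbb R}} \def\PP{{\mathbb P}} \def\BB{{\mathbb B}}
\def\cC{{\mathcal C}} \def\cE{{\mathcal E}} \def\cF{{\mathcal F}} \def\cG{{\mathcal G}}
\def\cN{{\mathcal N}} \def\cO{{\mathcal O}} \def\cS{{\mathcal S}} \def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\e{{\varepsilon}}
\def\wh{\widehat}
\def\Sing{\operatorname{Sing}}
\def\supp{\operatorname{Supp}}
\def\Leb{\operatorname{Leb}}
\def\Basin{\operatorname{Basin}}

\begin{document}

\title{Physical measures of multi-singular hyperbolic vector fields: a geometric proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
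\maketitle

\begin{abstract}
Crovisier, Wang, Yang and Zhang proved that every $C^\infty$ vector field in a $C^1$ open and dense set of multi-singular hyperbolic vector fields has finitely many physical measures, with basins covering Lebesgue almost every point, and that the same holds $C^1$ generically.

We give a short geometric proof, which works for $C^2$ vector fields. It rests on one observation: when an orbit makes a passage of record length near a singularity, an unstable disc carried by this orbit reaches a definite size with bounded distortion.
\end{abstract}

\tableofcontents

\section{Introduction}

For a smooth Axiom A flow, finitely many measures govern the time averages of Lebesgue almost every orbit \cite{BR}. The Lorenz attractor lies outside this theory, because its regular orbits accumulate on a singularity. It is described by the singular hyperbolicity of Morales, Pacifico and Pujals \cite{MPP}. In higher dimension a single chain recurrence class may contain singularities of different indices. This led Bonatti and da Luz \cite{BdL} to \emph{multi-singular hyperbolicity}, a property which holds on an open and dense subset of the star vector fields, and which does not provide a dominated splitting of the tangent bundle.

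Let $M$ be a closed Riemannian manifold. We write $\cX^1(M)$ for the space of $C^1$ vector fields and $\cX^*(M)$ for the open subset of multi-singular hyperbolic ones (see Section~\ref{ss.multi}). The flow of $X$ is $(\varphi_t)_{t\in\RR}$. The basins of an invariant probability measure $\mu$ and of an invariant compact set $\Lambda$ are
$$\Basin(\mu)=\Big\{x:\ \frac1t\int_0^t\delta_{\varphi_s(x)}\,ds\underset{t\to+\infty}\longrightarrow\mu\Big\},\qquad
\Basin(\Lambda)=\{x:\ \omega(x)\subset\Lambda\}.$$
The measure is \emph{physical} when its basin has positive volume. The purpose of this paper is to give a simple proof of the following two theorems.

\begin{theoremalph}\label{t.A}
There is a $C^1$ open and dense set $\cU\subset\cX^*(M)$ such that every $C^2$ vector field in $\cU$ has finitely many ergodic physical measures $\mu_1,\dots,\mu_k$, and
$$\Leb\Big(\bigcup_{i=1}^k\Basin(\mu_i)\Big)=\Leb(M).$$
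\end{theoremalph}

\begin{theoremalph}\label{t.B}
The same conclusion holds for every vector field in a dense G$_\delta$ subset $\cG$ of $\cX^*(M)$.
\end{theoremalph}

They are due to Crovisier, Wang, Yang and Zhang \cite{CWYZ}, with $C^\infty$ in place of $C^2$ in Theorem~\ref{t.A}. We also recover their description of the measures and of the supports, see Theorem~\ref{t.precise}.

The attractors of these vector fields are sinks or are singular hyperbolic, and their theory was available before \cite{CWYZ}, see \cite{APPV,LeYa,CYZ,CY,PYY}. We quote the same results about them as \cite{CWYZ} does. The difficulty is to show that the \emph{other} chain recurrence classes attract no volume.

In \cite{CWYZ} this is done in three stages. An SRB measure is built on a class which attracts positive volume, from Burguet's entropy inequality \cite{Bu} (based on Yomdin theory) and an entropy formula on a blow-up. The theorems of Ledrappier--Young and Katok then give a periodic orbit whose unstable manifold lies in the class. Finally, the limits of such orbits under perturbation are studied with Liao's estimates, bi-Pliss points and new generic properties. We replace the three stages by a direct proof of the next statement.

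\begin{theoremalph}\label{t.C}
Let $\Lambda$ be a multi-singular hyperbolic chain recurrence class of a $C^2$ vector field. If $\Leb(\Basin(\Lambda))>0$, then either $\Lambda$ is a hyperbolic attractor, or $\Lambda$ contains the unstable manifold of a singularity.
\end{theoremalph}

Since the singularities are finite in number, a standard argument excludes the second case, open and densely, for the classes which are not attractors.

The proof of Theorem~\ref{t.C} uses cone fields, bounded distortion and the Borel--Cantelli lemma. Its idea is visible near a Lorenz singularity, with exponents $\lambda^{ss}<\lambda^c<0<\lambda^{uu}$. An orbit which spends a time $\tau$ there arrives at distance about $e^{-\lambda^{uu}\tau}$ from the stable manifold, and leaves at the much larger distance $e^{-|\lambda^c|\tau}$ from the unstable manifold. Suppose that the passage is longer than all the previous ones. The unstable curve which joins the orbit to the stable manifold is then short enough to be pulled back through all of them without being cut or distorted. Pushed forward, it approaches the local unstable manifold of the singularity. No control on the frequency of the passages is needed.

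The finiteness of the attractors comes from a separate short argument, in which one minimizes a function on an attractor (Proposition~\ref{p.finite}). It holds for every $X\in\cX^*(M)$. It was known for singular hyperbolic sets \cite{Lo}, for generic star vector fields \cite{PYY2}, and on an open and dense set of them \cite{CWYZ}.

Several ideas are borrowed. Alves and Pinheiro \cite{AP} found unstable discs inside partially hyperbolic sets which attract positive volume, using the hyperbolic times of \cite{ABV}; see also \cite{AAPP}. Lemma~\ref{l.density} is a variant of their argument. Passages of record length are analogous to the closest returns of one-dimensional dynamics. Lemmas~\ref{l.directions} and~\ref{l.splitting} go back to \cite{LGW,BdL} and have counterparts in \cite{CWYZ}; we include proofs. The Baire argument of Section~\ref{ss.generic} follows \cite{Q,CWYZ}. No result of \cite{CWYZ} is used. Their intermediate Theorem~C, on SRB measures for arbitrary multi-singular hyperbolic sets, is bypassed and is not reproved here.

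\section{Background on multi-singular hyperbolicity}

We write $x_t=\varphi_t(x)$. A point is \emph{regular} if it is not in the set $\Sing(X)$ of zeros of $X$.

\subsection{Chain recurrence classes and attractors}

The chain recurrence classes are the maximal chain transitive sets. Each $\omega$-limit set lies in one of them. A class is \emph{non-trivial} if it is neither a singularity nor a periodic orbit. The class $C(\sigma)$ of a hyperbolic singularity varies upper semi-continuously with $X$. When it is non-trivial, it meets both $W^s(\sigma)\setminus\{\sigma\}$ and $W^u(\sigma)\setminus\{\sigma\}$.

An \emph{attracting set} is the maximal invariant set of an open set $U$ such that $\varphi_t(\overline U)\subset U$ for some $t>0$. It contains every class that it meets. An \emph{attractor} is a transitive attracting set. It is \emph{robustly transitive} if the maximal invariant set of $U$ stays transitive under $C^1$ perturbation.

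\begin{Lemma}\label{l.hyperbolic}
Let $\Gamma$ be a hyperbolic set without singularities, contained in a chain recurrence class $\Lambda$. If $\Gamma$ contains a neighborhood of some $p\in\Gamma$ in the strong unstable manifold $W^{uu}(p)$, then $\Lambda=\Gamma$ is a hyperbolic attractor.
\end{Lemma}
\begin{proof}
The set $\Gamma_0=\{q\in\Gamma: W^{uu}(q)\subset\Gamma\}$ is compact, invariant, and contains $\omega(p)$. As it is a union of unstable manifolds, the local stable manifolds of its points cover a neighborhood of it. So $\Gamma_0$ is attracting and contains $\Lambda$. A hyperbolic class is transitive by the shadowing lemma.
\end{proof}

\subsection{Multi-singular hyperbolic sets}\label{ss.multi}

For regular $x$, let $\cN_x=X(x)^\perp$. The \emph{linear Poincar\'e flow} $\Psi_t\colon\cN_x\to\cN_{x_t}$ is $D\varphi_t$ followed by the orthogonal projection. As in \cite{CWYZ}, we use the definition of \cite{CLYZ}.

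\begin{Definition}\label{d.multi}
An invariant compact set $\Lambda$ is \emph{multi-singular hyperbolic} if it is a hyperbolic singularity or periodic orbit, or if $(\Psi_t)$ has a dominated splitting $\cN^s\oplus\cN^u$ over $\Lambda\setminus\Sing(X)$, with non-zero bundles, such that:
\begin{enumerate}
\item Each singularity $\sigma\in\Lambda$ has an invariant splitting $T_\sigma M=E^{ss}_\sigma\oplus E^c_\sigma\oplus E^{uu}_\sigma$, with dimensions $\dim\cN^s$, $1$, $\dim\cN^u$. The top exponent $\lambda^{ss}_\sigma$ of $E^{ss}_\sigma$, the exponent $\lambda^c_\sigma$ of $E^c_\sigma$ and the bottom exponent $\lambda^{uu}_\sigma$ of $E^{uu}_\sigma$ satisfy
$$0<|\lambda^c_\sigma|<\min(-\lambda^{ss}_\sigma,\lambda^{uu}_\sigma).$$
\item For each such $\sigma$, one of the strong manifolds $W^{ss}(\sigma)$, $W^{uu}(\sigma)$ meets $\Lambda$ only at $\sigma$.
\item There are $\eta_0,T_0>0$ and a compact isolating neighborhood $V_0$ of $\Lambda\cap\Sing(X)$ such that $\|\Psi_t|_{\cN^s(x)}\|$ and $\|\Psi_{-t}|_{\cN^u(x_t)}\|$ are less than $e^{-\eta_0t}$ whenever $x,x_t\in\Lambda\setminus V_0$ and $t>T_0$.
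\end{enumerate}
A vector field is in $\cX^*(M)$ if all its chain recurrence classes are multi-singular hyperbolic.
\end{Definition}

A set is \emph{singular hyperbolic} if, for $X$ or for $-X$, the tangent flow has a dominated splitting $E^{ss}\oplus E^{cu}$ over it, contracts $E^{ss}$, and expands the area of the $2$-planes of $E^{cu}$. We use three basic facts \cite[Theorems B and C]{CLYZ}:
\begin{itemize}
\item $\cX^*(M)$ is open in $\cX^1(M)$;
\item an invariant compact subset of $\Lambda$ without singularities is hyperbolic, and its strong unstable manifolds have dimension $\dim\cN^u$;
\item a non-trivial multi-singular hyperbolic class is singular hyperbolic if all the $\lambda^c_\sigma$ have the same sign.
\end{itemize}

\subsection{Known results on singular hyperbolic attractors}

The results of this subsection are used only in Sections~\ref{ss.smooth} and~\ref{ss.generic}.

\begin{Theorem}\label{t.robust}
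\begin{enumerate}
\item {\rm(\cite{BC}, see \cite[Proposition 2.1]{CY})} For $X$ in a dense G$_\delta$ subset of $\cX^1(M)$, a class $C(\sigma)$ which contains $W^u(\sigma)$ is Lyapunov stable.
\item {\rm(\cite[Theorems A and B]{CY})} For $X$ in an open and dense set $\cU_0\subset\cX^1(M)$, each non-trivial, singular hyperbolic, Lyapunov stable class is a robustly transitive attractor and a homoclinic class.
\end{enumerate}
\end{Theorem}

Let $\Lambda$ be a non-trivial singular hyperbolic attractor with hyperbolic singularities. The splitting $E^{ss}\oplus E^{cu}$ then exists for $X$ itself \cite[Proposition 2.4]{CY}. Every invariant probability measure on $\Lambda$ satisfies
\begin{equation}\label{e.ruelle}
h_\mu(\varphi_1)\le\int\log|\det D\varphi_1|_{E^{cu}}|\,d\mu .
\end{equation}
Indeed, the inequality is strict for the Dirac mass at a singularity. For any other ergodic measure the integral is the sum of the positive Lyapunov exponents, and \eqref{e.ruelle} is Ruelle's inequality. Let $\cS(\Lambda)$ be the set of measures which give equality. These are the \emph{SRB measures} on $\Lambda$, and almost all their ergodic components are in $\cS(\Lambda)$.

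\begin{Theorem}\label{t.srb}
Let $\Lambda$ be such an attractor for $X\in\cX^1(M)$.
\begin{enumerate}
\item {\rm(\cite[Appendix B]{CYZ})} For Lebesgue almost every $x\in\Basin(\Lambda)$, all the limits of $\frac1t\int_0^t\delta_{x_s}ds$ as $t\to+\infty$ belong to $\cS(\Lambda)$.
\item {\rm(\cite{LeYa}, \cite[Appendix B]{CYZ})} If $X$ is $C^2$, then $\cS(\Lambda)$ has exactly one element.
\item {\rm(robust entropy expansiveness, \cite[Theorem A]{PYY})} If $X_k\to X$ in $\cX^1(M)$ and if $X_k$-invariant measures $\mu_k$, supported in a small neighborhood of $\Lambda$, converge to $\mu$, then $\limsup h_{\mu_k}(\varphi_1^{X_k})\le h_\mu(\varphi^X_1)$.
\end{enumerate}
\end{Theorem}

\subsection{Cone fields and distortion}

Consider a continuous linear flow $(\Phi_t)$ on a Euclidean bundle, over a flow $(p,t)\mapsto p_t$ of a compact metric space. Let $\cE\oplus\cF$ be a dominated splitting over an invariant compact set $\Gamma$ (we allow $\cE=0$), extended continuously to a neighborhood. The \emph{cone of width $A$} is $\cC=\{w^\cE+w^\cF:|w^\cE|\le A|w^\cF|\}$. The following lemma is standard.

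\begin{Lemma}\label{l.cone}
Fix $A>0$ and real numbers $\lambda<\lambda_0$ such that $\|\Phi_{-t}|_\cF\|=O(e^{-\lambda_0t})$ on $\Gamma$ as $t\to+\infty$. There are a neighborhood $W$ of $\Gamma$ and $C,T>0$ with the following properties, for any orbit segment $(p_s)_{0\le s\le t}$ in $W$.
\begin{enumerate}
\item If $w\in\cC(p)$, then $\Phi_sw\in\cC(p_s)$ for $T\le s\le t$, and $|\Phi_sw|\le Ce^{-\lambda(t-s)}|\Phi_tw|$ for $0\le s\le t$.
\item Assume that the base is a manifold and that the maps $\Phi_t$ are $C^1$. Let $\eta>0$ and let $(q_s)_{0\le s\le t}$ be a segment in $W$ with $d(p_s,q_s)\le e^{-\eta(t-s)}$. For subspaces $F\subset\cC(p)$, $F'\subset\cC(q)$ of dimension $\dim\cF$, the ratio $|\det\Phi_t|_F|/|\det\Phi_t|_{F'}|$ is bounded independently of $p,q,t,F,F'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $T$ large and $s\in[T,2T]$. Over $\Gamma$, the map $\Phi_s$ sends the cone of width $2A$ inside the cone of width $A/2$, multiplies the norm of its vectors by more than $e^{\lambda s}$, and contracts the space of its $(\dim\cF)$-planes by a factor less than $1/2$. This persists on a neighborhood $W$ and gives item 1.

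In item 2, the action of $\Phi_T$ on the Grassmann bundle is Lipschitz. So the distances $d_k=d(\Phi_{kT}F,\Phi_{kT}F')$ satisfy $d_{k+1}\le\frac12d_k+C\,d(p_{kT},q_{kT})$, and $\sum d_k$ is bounded. One concludes since $F\mapsto\log|\det\Phi_T|_F|$ is Lipschitz.
\end{proof}

\section{Compactification of a class}\label{s.compact}

In this section and the next one, $\Lambda$ is a non-trivial multi-singular hyperbolic class of $X\in\cX^1(M)$. We set $S=\Lambda\cap\Sing(X)$, $u=\dim\cN^u$ and $E^{cs}_\sigma=E^{ss}_\sigma\oplus E^c_\sigma$. Since $\Lambda$ meets $W^s(\sigma)\setminus\{\sigma\}$ and $W^u(\sigma)\setminus\{\sigma\}$, each $\sigma\in S$ is of one of two types:
\begin{itemize}
\item $\lambda^c_\sigma<0$ and $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$; we then set $P_\sigma=E^c_\sigma\oplus E^{uu}_\sigma$;
\item $\lambda^c_\sigma>0$ and $W^{uu}(\sigma)\cap\Lambda=\{\sigma\}$; we then set $P_\sigma=E^{cs}_\sigma$.
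\end{itemize}

\subsection{Limit directions at the singularities}

The tangent flow acts on the compact manifold $\PP(TM)$ of tangent lines. A regular point $x$ lifts to $\wh x=\RR X(x)$. Define the invariant set
$$\wh\Lambda=\{\wh x:\ x\in\Lambda\setminus S\}\cup\bigcup_{\sigma\in S}\PP(P_\sigma).$$

\begin{Lemma}\label{l.directions}
Let $(z^k)$ be a sequence of regular points such that either
\begin{itemize}
\item $z^k$ belongs to an invariant set $\Lambda_k$, and $\sup_{z\in\Lambda_k}d(z,\Lambda)\to0$; or
\item $z^k=x_{s_k}$ with $s_k\to+\infty$, where $\omega(x)\subset\Lambda$ is not a singularity.
\end{itemize}
Then all the limits of $(\wh z^k)$ belong to $\wh\Lambda$. In particular $\wh\Lambda$ is compact.
\end{Lemma}
\begin{proof}
Suppose that $\wh z^k\to L\subset T_\sigma M$ with $L\not\subset P_\sigma$. Assume $\lambda^c_\sigma<0$; the other case is symmetric, using forward orbits. Fix $\beta\in(|\lambda^c_\sigma|,-\lambda^{ss}_\sigma)$. Apply Lemma~\ref{l.cone} to $(D\varphi_{-t})$ at $\sigma$, with a cone around $E^{ss}_\sigma$ which contains $L$ in its interior. We get a small closed ball $B$ around $\sigma$ such that, for $k$ large, $|X|$ grows at rate $\beta$ along the backward orbit of $z^k$ while it stays in $B$. This orbit thus reaches $\partial B$, for the first time at $y^k=\varphi_{-t_k}(z^k)$. We have $t_k\to\infty$ and $|X(y^k_t)|\le Ce^{-\beta t}$ for $0\le t\le t_k$.

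Any limit $y$ of $(y^k)$ is in $\Lambda$. (In the second case $s_k-t_k\to+\infty$, because the orbit of $x$ is outside $B$ at arbitrarily large times.) Moreover $y_t\to\sigma$ at rate $\beta>|\lambda^c_\sigma|$. Hence $y\in W^{ss}(\sigma)\cap\Lambda\cap\partial B$, a contradiction.
\end{proof}

\subsection{Domination and expansion on the blow-up}

For a line $L$, let $\pi_L$ be the orthogonal projection onto $L^\perp$. The formula $\Psi_t=\pi_{D\varphi_tL}\circ D\varphi_t$ extends the linear Poincar\'e flow to the bundle over $\PP(TM)$ with fibers $L^\perp$, see \cite{LGW}. These maps are $C^1$ when $X$ is $C^2$.

Choose a continuous function $\rho\colon M\to[0,\infty)$ which equals $|X|$ near each $\sigma\in S$ with $\lambda^c_\sigma<0$, and has no other zeros. Over a regular point $x$, set
$$\Psi^\rho_t=\frac{\rho(x_t)}{\rho(x)}\,\Psi_t .$$
This linear flow extends continuously to the compact set formed by the lifts $\wh x$ and all the lines at singularities: at a zero of $\rho$, the scalar factor becomes $\|D\varphi_t|_L\|$.

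\begin{Lemma}\label{l.splitting}
The splitting $\cN^s\oplus\cN^u$ extends to a dominated splitting $\cE\oplus\cF$ over $\wh\Lambda$. For $L\subset P_\sigma$ it is given by
$$(\cE_L,\cF_L)=\begin{cases}(\pi_LE^{ss}_\sigma,\ \pi_LP_\sigma)&\text{if }\lambda^c_\sigma<0,\\ (\pi_LP_\sigma,\ \pi_LE^{uu}_\sigma)&\text{if }\lambda^c_\sigma>0.\end{cases}$$
The bundle $\cF$ is uniformly expanded by $(\Psi^\rho_t)$.
\end{Lemma}
\begin{proof}
Let $G\subset T_\sigma M$ be one of the two invariant spaces in the formula. The lines $L\subset P_\sigma$ either all lie in $G$, or all make a definite angle with $G$. Hence
\begin{equation}\label{e.quotient}
\|\Psi_t|_{\pi_LG}\|\le C\|D\varphi_t|_G\|\quad\text{for all }t\in\RR,
\end{equation}
and the formula defines a dominated splitting over $\PP(P_\sigma)$. The splitting $\cN^s\oplus\cN^u$ extends to the closure of the regular part of $\wh\Lambda$. A dominated splitting with given dimensions is unique, so these splittings agree where their domains meet.

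Over $\PP(P_\sigma)$, the flow $\Psi_t^\rho$ expands $\cF$ uniformly. For $\lambda^c_\sigma>0$ this is \eqref{e.quotient}. For $\lambda^c_\sigma<0$, take $w\in\cF_L$ and a unit vector $\ell\in L$. Then $|\Psi^\rho_tw|=|D\varphi_t\ell\wedge D\varphi_tw|$, and areas in $P_\sigma$ are expanded because $\lambda^c_\sigma+\lambda^{uu}_\sigma>0$.

Now take any $L\in\wh\Lambda$. Either its backward orbit tends to some $\PP(P_\sigma)$, or the backward orbit of its base point is outside $V_0$ at arbitrarily large times. By the previous paragraph in the first case, and by Definition~\ref{d.multi}(3) in the second, $\|\Psi^\rho_{-t}|_{\cF_L}\|<1$ for some $t>0$. The compactness of $\wh\Lambda$ gives the uniform expansion.
\end{proof}

\subsection{Estimates along nearby orbits}

Extend $\cE\oplus\cF$ as a dominated splitting to the maximal invariant set in a small compact neighborhood of $\wh\Lambda$, and then continuously to a neighborhood. Let $\cC$ be the cone of width $1$.

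For the lines $L\subset P_\sigma\cap E^{cs}_\sigma$, we have $\cE_L=E^{cs}_\sigma\cap L^\perp$, hence $\cC(L)\cap E^{cs}_\sigma=\{0\}$. We can thus fix a cone field $\cC_\sigma\subset TM$ near $\sigma$, for the splitting $E^{cs}_\sigma\oplus E^{uu}_\sigma$, which is wide enough to contain $\cC(L)$ for all $L$ close to $\PP(P_\sigma\cap E^{cs}_\sigma)$.

Fix $\eta>0$ smaller than the expansion rate in Lemma~\ref{l.splitting}, and such that
$$\beta_\sigma:=|\lambda^c_\sigma|+2\eta\quad\text{satisfies}\quad\beta_\sigma+2\eta<\lambda^{uu}_\sigma\quad\text{for all }\sigma\in S.$$

\begin{Lemma}\label{l.estimates}
If the open neighborhood $\wh U$ of $\wh\Lambda$ and $\e>0$ are small enough, there are $C,T>0$ such that the following holds for $\sigma\in S$, $\wh y\in\wh U$, $w\in\cC(\wh y)$ and $w_s=\Psi_sw$.
\begin{enumerate}
\item Assume that $\wh y_s\in\wh U$ for $s\in[0,t]$. Then $w_s\in\cC(\wh y_s)$ for $s\in[T,t]$. For each $s\in[0,t]$ with $d(y_s,S)\ge\e$,
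$$|w_s|\le Ce^{-\eta(t-s)}|w_t|.$$
\item Assume moreover that $d(y_s,\sigma)\le3\e$ on $[a,b]\subset[0,t]$, and that $d(y_s,\sigma)\ge\e$ for $s=a$ and $s=b$. Then for $s\in[a,b]$,
$$\frac{|w_s|}{|X(y_s)|}\le Ce^{(\beta_\sigma-\eta)(b-a)}|w_b|.$$
\item Assume only that $d(y,\sigma)\ge\e$ and that $d(y_s,\sigma)\le3\e$ on $[0,t]$, with $t\ge T$. Then $w$ and $D\varphi_tw$ are in $\cC_\sigma$, and for $s\in[0,t]$,
$$|D\varphi_sw|\le Ce^{-(\beta_\sigma+2\eta)(t-s)}|D\varphi_tw|.$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Lemmas~\ref{l.cone} and~\ref{l.splitting} give the invariance of the cone and
\begin{equation}\label{e.weighted}
\rho(y_s)|w_s|\le Ce^{-\eta(t-s)}\rho(y_t)|w_t|,
\end{equation}
which implies item 1.

Since $\wh\Lambda$ is compact, the lines of $\wh U$ based within $3\e$ of $\sigma$ are as close to $\PP(P_\sigma)$ as we wish. For item 2 we can therefore apply Lemma~\ref{l.cone} over $\PP(P_\sigma)$, both to $\Psi$ and to the action of $D\varphi_{\pm t}$ on the lines themselves. Put $\alpha=|\lambda^c_\sigma|+\eta=\beta_\sigma-\eta$. If $\lambda^c_\sigma<0$, then $\|D\varphi_{-t}|_{P_\sigma}\|=O(e^{|\lambda^c_\sigma|t})$, and with \eqref{e.quotient} we get
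$$|X(y_a)|\le Ce^{\alpha(s-a)}|X(y_s)|,\qquad|w_s|\le Ce^{\alpha(b-s)}|w_b|.$$
(The times in $[0,T]$, where $w_s$ may be outside $\cC$, only affect $C$.) If $\lambda^c_\sigma>0$, then $\|D\varphi_t|_{P_\sigma}\|=O(e^{\lambda^c_\sigma t})$ and $\rho(\sigma)>0$, and with \eqref{e.weighted} we get
$$|X(y_b)|\le Ce^{\alpha(b-s)}|X(y_s)|,\qquad|w_s|\le C|w_b|.$$
As $|X(y_a)|$ and $|X(y_b)|$ are bounded below, item 2 follows in both cases.

In item 3, take $T$ large once $\e$ is fixed. Then $y$ is very close to a point of $W^s_{loc}(\sigma)$ whose distance to $\sigma$ is in $[\e,3\e]$. There $X$ is tangent to $W^s_{loc}(\sigma)$, so $\wh y$ is close to $\PP(E^{cs}_\sigma)$. It is also close to $\PP(P_\sigma)$, hence to $\PP(P_\sigma\cap E^{cs}_\sigma)$. Thus $w\in\cC_\sigma$, and Lemma~\ref{l.cone} for the tangent flow at $\sigma$ concludes.
\end{proof}

We fix $\wh U$ so small that the closure of its projection contains no singularity outside $S$, and that Lemma~\ref{l.cone} applies on $\wh U$ to $\Psi$ and $\cC$.

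\section{Classes whose basin has positive volume}

In this section $X$ is $C^2$ and we prove Theorem~\ref{t.C}.

\subsection{Plaques along typical orbits}

Let $D\subset M$ be a compact embedded $C^1$ disc of dimension $u$, with induced volume $m$. Set $J_n(y)=|\det D\varphi_n|_{T_yD}|$, and let $\BB$ be the closed unit ball of $\RR^u$.

\begin{Definition}
Let $K,n\ge1$ be integers. A \emph{$K$-plaque for $x\in D$ at time $n$} is a $K$-bi-Lipschitz $C^1$ embedding $g\colon\BB\to M$, with image in $\varphi_n(D\setminus\partial D)$ and $g(0)=x_n$, such that every $y\in\varphi_{-n}(g(\BB))$ satisfies
$$K^{-1}\le\frac{J_n(y)}{J_n(x)}\le K\qquad\text{and}\qquad d(y_k,x_k)\le Ke^{-(n-k)/K}\ \text{ for }0\le k\le n.$$
A \emph{limit plaque} of $x$ is a uniform limit of $K$-plaques for $x$, with $K$ fixed and times tending to infinity.
\end{Definition}

\begin{Lemma}\label{l.density}
For $m$-almost every $x\in D$, each limit plaque of $x$ sends a neighborhood of $0$ into $\omega(x)$.
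\end{Lemma}
\begin{proof}
Fix integers $K,N$, a point $q$ in a countable dense subset of $M$, and a rational $r>0$. Put $\kappa=1/(5K^2)$. For $n\ge N$, let $E_n$ be the set of $x\in D$ such that
\begin{itemize}
\item $x_k\notin B(q,3r)$ for all integers $k\ge N$;
\item $x$ has a $K$-plaque $g_x$ at time $n$ for which $g_x(\kappa\BB)$ meets $B(q,r)$.
\end{itemize}
A point for which the conclusion fails lies in infinitely many $E_n$, for some $(K,N,q,r)$. By the Borel--Cantelli lemma it is enough to prove $\sum m(E_n)<\infty$, where $m$ is understood as an outer measure.

Choose an integer $\ell\ge1$ with $Ke^{-\ell/K}<r$. Let $H_n$ be the set of $y\in D$ for which the first integer $k\ge N$ with $y_k\in B(q,2r)$ belongs to $(n-\ell,n]$. Then $\sum m(H_n)\le\ell\,m(D)$.

For $x\in E_n$, the map $g_x$ sends some ball of radius $\min(\kappa,r/K)$ contained in $2\kappa\BB$ into $B(q,2r)$. If $y_n$ is in the image of this ball, then $y\in H_n$, because $d(y_k,x_k)<r$ for $k\le n-\ell$. The bound on the Jacobians gives $C$, independent of $x$ and $n$, such that
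$$m\big(\varphi_{-n}(g_x(\BB))\big)\le C\,m\big(H_n\cap\varphi_{-n}(g_x(2\kappa\BB))\big).$$
Take a maximal set $I\subset E_n$ such that the sets $g_x(2\kappa\BB)$, $x\in I$, are disjoint. It is finite, since $\varphi_n(D)$ has finite volume. Each point of $\varphi_n(E_n)$ is joined to some $g_x(0)$, $x\in I$, by a path in $\varphi_n(D)$ of length at most $4\kappa K<1/K$. This path cannot reach $g_x(\partial\BB)$, so it stays in $g_x(\BB)$. Summing over $I$ gives $m(E_n)\le C\,m(H_n)$.
\end{proof}

\subsection{Record passages and existence of plaques}

The disc $D$ is \emph{admissible} if each $y\in D$ is regular and satisfies
$$\wh y\in\wh U,\qquad X(y)\notin T_yD,\qquad\pi_{\wh y}(T_yD)\subset\cC(\wh y).$$
Let $Z$ be the Borel set of points $x\in\Basin(\Lambda)$ such that $\omega(x)$ is not a singularity and $\wh x_t\in\wh U$ for all $t\ge0$. The next proposition is the main step of the paper.

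\begin{Proposition}\label{p.plaque}
If $D$ is admissible, every $x\in Z\cap D\setminus\partial D$ has a limit plaque $g$ with image in $W^{uu}_{loc}(g(0))$. If $\omega(x)$ contains a singularity, one can require that $g(0)\in S$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{l.directions}, the forward orbit of $\wh x$ is relatively compact in $\wh U$. Choose $\e\in(0,1)$ small, so that $\wh U$ contains its closed $\e$-neighborhood and $d(x,S)>2\e$. A \emph{passage} is a connected component $(a,b)$ of $\{t>0:d(x_t,\sigma)<2\e\}$, for some $\sigma\in S$. It is a bounded interval. Its \emph{depth} is $\beta_\sigma(b-a)$. We select a number $R$ and two times $a\le n$ as follows.

\smallskip
\noindent\emph{Case I: $\omega(x)\cap S=\emptyset$.} Reduce $\e$ so that there is no passage. Take $R=0$ and let $a=n$ be any large integer.

\smallskip
\noindent\emph{Case II: $\omega(x)\cap S\ne\emptyset$.} The depths are unbounded. For $R$ large, let $(a,b)$ be the first passage of depth larger than $R$. We let $R\to\infty$ along a sequence for which the singularity $\sigma$ of this passage is constant, and we set
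$$n=\Big\lceil a+\frac R{\beta_\sigma+\eta}\Big\rceil .$$
Since $b-a>R/\beta_\sigma$, the three numbers $a$, $n-a$ and $b-n$ tend to $+\infty$. Hence $x_n\to\sigma$.

\smallskip
In both cases the passages before time $a$ have depth at most $R$. We say that $y\in D$ \emph{follows} $x$ if
$$d(\wh y_s,\wh x_s)\le\e\ \text{ for }s\in[0,a]\qquad\text{and}\qquad d(y_s,x_s)\le\e\ \text{ for }s\in[0,n].$$
For such a point and for $v\in T_yD$, write
$$v_s=D\varphi_sv=w_s+c_sX(y_s)\quad\text{with }w_s\perp X(y_s).$$
Then $w_s=\Psi_sw_0$ and $w_0\in\cC(\wh y)$. Below, $C$ denotes various constants which may depend on $D$, $x$ and $\e$, but not on $R$, $n$, $y$ or $v$.

\paragraph{Step 1: before time $a$.}
We claim that
\begin{equation}\label{e.before}
\frac{|w_s|}{|X(y_s)|}+|c_s|\le Ce^{R-\eta(a-s)}|w_a|\qquad\text{for }s\in[0,a].
\end{equation}
Consider the first term. If $s$ is not in a passage, then $d(y_s,S)\ge\e$ and Lemma~\ref{l.estimates}(1) gives the bound. If $s$ is in a passage $(a',b')$, we apply Lemma~\ref{l.estimates}(2) on $[a',b']$ and Lemma~\ref{l.estimates}(1) on $[b',a]$:
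$$\frac{|w_s|}{|X(y_s)|}\le Ce^{R-\eta(b'-a')}e^{-\eta(a-b')}|w_a|\le Ce^{R-\eta(a-s)}|w_a|.$$
For the second term, differentiating $c_s=\langle v_s,X\rangle/|X|^2$ gives
$$\dot c_s=\frac{\langle\nabla_{w_s}X,X\rangle+\langle w_s,\nabla_XX\rangle}{|X|^2},\qquad\text{so}\qquad|\dot c_s|\le C\frac{|w_s|}{|X(y_s)|}.$$
Since $D$ is admissible, $|c_0|\le C|w_0|$. We obtain \eqref{e.before} by integration.

\paragraph{Step 2: between times $a$ and $n$.}
For $s\in[a,n]$, set $v'_s=D\varphi_{s-a}w_a$, so that $v_s=v'_s+c_aX(y_s)$. We claim that, for $n$ large,
\begin{equation}\label{e.contraction}
\begin{gathered}
C^{-1}|v'_n|\le|v_n|\le C|v'_n|,\qquad|v_s|\le Ce^{-\eta(n-s)}|v_n|\ \text{ for }s\in[0,n],\\
\frac{|v_s|}{|X(y_s)|}\le Ce^{-\eta(n-s)}|v_n|\ \text{ for }s\in[0,a].
\end{gathered}
\end{equation}
In Case I, $v'_n=w_n$ and this is immediate from \eqref{e.before}. In Case II, Lemma~\ref{l.estimates}(3) applied at $y_a$ gives $v'_n\in\cC_\sigma$ and $|v'_s|\le Ce^{-(\beta_\sigma+2\eta)(n-s)}|v'_n|$. As $R\le(\beta_\sigma+\eta)(n-a)$, we deduce
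\begin{equation}\label{e.key}
e^R|w_a|\le Ce^{-\eta(n-a)}|v'_n|.
\end{equation}
In other words, the expansion during the record passage outweighs the loss in any earlier one. By \eqref{e.before} and \eqref{e.key}, $|v_s-v'_s|\le Ce^{-\eta(n-a)}|v'_n|$. Hence $|v_n-v'_n|=o(|v'_n|)$ as $R\to\infty$, and
\begin{equation}\label{e.strong}
|v_s|\le C\big(e^{-\beta_\sigma(n-s)}+e^{-\eta(n-a)}\big)|v_n|\qquad\text{for }s\in[a,n].
\end{equation}
Now \eqref{e.contraction} follows from \eqref{e.before}, \eqref{e.key} and \eqref{e.strong}.

\paragraph{Step 3: a disc of definite size.}
Let $\gamma$ be a path in $D$ starting at $x$, such that $\varphi_n(\gamma)$ has length at most $\delta$. Suppose that all its points follow $x$. The derivative of $y\mapsto\wh y$ is bounded by $C/|X(y)|$. So integrating \eqref{e.contraction} along $\gamma$ gives, for $y\in\gamma$,
\begin{equation}\label{e.close}
\begin{aligned}
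d(\wh y_s,\wh x_s)&\le C\delta e^{-\eta(n-s)}\quad\text{for }s\in[0,a],\\
d(y_s,x_s)&\le C\delta e^{-\eta(n-s)}\quad\text{for }s\in[0,n].
\end{aligned}
\end{equation}
Fix $\delta$ with $C\delta<\e$. The bounds \eqref{e.close} are then strictly better than those required to follow $x$. By continuity along the path, the supposition therefore always holds. For $n$ large, \eqref{e.close} with $s=0$ also shows that $\gamma$ avoids $\partial D$. Consequently the intrinsic ball $B_n\subset\varphi_n(D)$ with center $x_n$ and radius $\delta$ is disjoint from the boundary, and all the estimates above hold on $\varphi_{-n}(B_n)$.

The tangent spaces of $B_n$ make a definite angle with a continuous field of subspaces of codimension $u$. In Case I this field is $\RR X\oplus\cE$, since $w_n\in\cC$ and $|v_n|\le C|w_n|$. In Case II it is the extension of $E^{cs}_\sigma$, since $v'_n\in\cC_\sigma$ and $|v_n-v'_n|=o(|v'_n|)$. After reducing $\delta$, the field is almost constant on $B_n$ in the exponential chart at $x_n$. So $B_n$ contains a $C^1$ graph of bounded slope, centered at $x_n$, over a $u$-dimensional ball of fixed radius. This gives uniformly bi-Lipschitz $C^1$ embeddings $g_n\colon\BB\to B_n$ with $g_n(0)=x_n$.

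\paragraph{Step 4: distortion.}
For $y\in\varphi_{-n}(B_n)$, the map $D\varphi_n|_{T_yD}$ is the composition
$$v\longmapsto w_0\overset{\Psi_a}{\longmapsto}w_a\overset{D\varphi_{n-a}}{\longmapsto}v'_n\longmapsto v_n .$$
The first and last arrows are uniformly bi-Lipschitz, by admissibility and \eqref{e.contraction}. By \eqref{e.close}, Lemma~\ref{l.cone}(2) compares the Jacobians at $y$ and at $x$ of the two other arrows. We apply it to $\Psi$ with the cone $\cC$ and, in Case II, to $D\varphi$ near $\sigma$ with the cone $\cC_\sigma$. Thus $C^{-1}\le J_n(y)/J_n(x)\le C$, and the $g_n$ are $K$-plaques for some $K$ independent of $n$.

\paragraph{Step 5: the limit.}
A subsequence of $(g_n)$ converges to a limit plaque $g$. Let $p=g(0)$ and $z\in g(\BB)$. In Case I, $p$ belongs to the hyperbolic set $\omega(x)$, and \eqref{e.close} gives $d(z_{-t},p_{-t})\le C\delta e^{-\eta t}$ for all $t\ge0$. In Case II, $p=\sigma$ and \eqref{e.strong} gives $d(z_{-t},\sigma)\le C\delta e^{-\beta_\sigma t}$, where $\beta_\sigma>|\lambda^c_\sigma|$. As $\delta$ is small, $z\in W^{uu}_{loc}(p)$ in both cases.
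\end{proof}

\subsection{Unstable manifolds inside the class: proof of Theorem~\ref{t.C}}

The basin of a hyperbolic singularity or periodic orbit has zero volume unless it is a sink. So we can assume that $\Lambda$ is non-trivial. By Lemma~\ref{l.directions}, almost every point of $\Basin(\Lambda)$ has an iterate under $\varphi_1$ in $Z$, hence $\Leb(Z)>0$.

Foliate a small chart around a density point $z\in Z$ by discs parallel to $\cF_{\wh z}$. They are admissible. By Fubini's theorem one of them, $D$, satisfies $m(D\cap Z)>0$. Choose $x\in Z\cap D\setminus\partial D$ satisfying Lemma~\ref{l.density}. Let $g$ be given by Proposition~\ref{p.plaque}, and let $p=g(0)$. The map $g$ is continuous and injective, and $\dim W^{uu}(p)=u$. By invariance of domain, $\omega(x)$ contains a neighborhood of $p$ in $W^{uu}(p)$.

If $\omega(x)$ has no singularity, $\Lambda$ is a hyperbolic attractor by Lemma~\ref{l.hyperbolic}. Otherwise $p$ is a singularity $\sigma$ and $W^{uu}(\sigma)\subset\Lambda$. This forces $\lambda^c_\sigma<0$, so that $W^u(\sigma)=W^{uu}(\sigma)\subset\Lambda$.
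\qed

\section{Attractors and their physical measures}

We now prove the following statement, which contains Theorems~\ref{t.A} and~\ref{t.B}.

\begin{Theorem}\label{t.precise}
There are an open and dense set $\cU\subset\cX^*(M)$ and a dense G$_\delta$ set $\cG\subset\cU$ with the following properties. Each $X\in\cU$ has finitely many attractors $\Lambda_1,\dots,\Lambda_k$, which are sinks or singular hyperbolic homoclinic classes. If moreover $X$ is $C^2$ or belongs to $\cG$, then:
\begin{enumerate}
\item the basins of the $\Lambda_i$ cover Lebesgue almost every point of $M$;
\item each $\Lambda_i$ is the support of an ergodic measure $\mu_i$, which is SRB unless $\Lambda_i$ is a sink, and $\Basin(\mu_i)$ has full volume in the open set $\Basin(\Lambda_i)$.
\end{enumerate}
\end{Theorem}

\subsection{Finiteness of attractors}

\begin{Proposition}\label{p.finite}
Every $X\in\cX^*(M)$ has finitely many attractors.
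\end{Proposition}
\begin{proof}
Attractors are pairwise disjoint and $\Sing(X)$ is finite. If the statement fails, there is therefore a sequence of distinct attractors $\Lambda_k$ without singularities, and they are hyperbolic. We can assume that they converge in the Hausdorff topology to a set $\Gamma$. It is chain transitive, so it lies in a class $\Lambda$. This class is not locally maximal, hence it is non-trivial and is not an attractor. We use the notations of Section~\ref{s.compact}.

Each $\Lambda_k$ contains the unstable manifolds of its points. If $\Gamma$ had no singularity, it would be a hyperbolic set with the same property, which contradicts Lemma~\ref{l.hyperbolic}. So $\Gamma$ contains some $\sigma\in S$.

Work in a closed coordinate ball centered at $\sigma$, with a Euclidean structure for which $E^{cs}_\sigma\perp E^{uu}_\sigma$. Fix a unit vector $\xi\in E^{uu}_\sigma$, and let $z^k$ minimize on $\Lambda_k$ the function
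$$f(z)=|z|+\tfrac12\langle z,\xi\rangle\ \ge\ \tfrac12|z|.$$
Then $z^k\ne0$ and $z^k\to0$. After extraction $z^k/|z^k|\to\zeta$, and so $\wh z^k\to L=\RR\, DX(\sigma)\zeta$. Lemma~\ref{l.directions} gives $L\subset P_\sigma$, hence $\zeta\in P_\sigma$.

By the same lemma, the lift of $\Lambda_k$ lies in $\wh U$ for $k$ large. Over it, $\cF$ is invariant, and is expanded by Lemma~\ref{l.estimates}(1). So $\RR X(z^k)\oplus\cF_{\wh z^k}$ is tangent to the unstable manifold of the orbit of $z^k$, which lies in $\Lambda_k$. By minimality, this space is orthogonal to $\nabla f(z^k)$. In the limit,
$$\zeta+\tfrac12\xi\ \perp\ L\oplus\cF_L .$$
If $\lambda^c_\sigma<0$, then $L\oplus\cF_L=P_\sigma$ contains the non-zero vector $\zeta+\frac12\xi$. If $\lambda^c_\sigma>0$, then $L\oplus\cF_L$ contains $\xi$, and $\langle\zeta+\frac12\xi,\xi\rangle=\frac12$. Both cases are impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{t.precise} for $C^2$ vector fields}\label{ss.smooth}

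Let $X\in\cX^*(M)\cap\cU_0$. A Lyapunov stable class contains the unstable manifolds of its singularities and periodic orbits. If it is not a sink, it is thus non-trivial and all its singularities have $\lambda^c_\sigma<0$, so it is singular hyperbolic. By Theorem~\ref{t.robust}(2), it is a robustly transitive attractor and a homoclinic class. This applies in particular to all the attractors of $X$.

Let $\cU$ be the interior of the set of $X\in\cX^*(M)\cap\cU_0$ such that
\begin{equation}\label{e.open}
\text{for every }\sigma\in\Sing(X),\quad W^u(\sigma)\not\subset C(\sigma)\ \text{ or }\ C(\sigma)\text{ is an attractor.}
\end{equation}
A generic $X\in\cX^*(M)$ satisfies \eqref{e.open}, by Theorem~\ref{t.robust}(1) and the previous paragraph. Both alternatives persist under perturbation: the first by upper semi-continuity of $C(\sigma)$, the second by robust transitivity. Hence $\cU$ is open and dense in $\cX^*(M)$. With Proposition~\ref{p.finite}, this proves the first assertion of Theorem~\ref{t.precise}.

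Now let $X\in\cU$ be $C^2$. Each class contains a singularity, or is hyperbolic and contains a hyperbolic periodic orbit. So there are countably many classes, and their basins cover $M$. By Theorem~\ref{t.C} and \eqref{e.open}, only the attractors have a basin of positive volume. This is item 1.

Item 2 is clear for a sink. For another attractor $\Lambda_i$, Theorem~\ref{t.srb} shows that $\cS(\Lambda_i)=\{\mu_i\}$, so that $\mu_i$ is ergodic and its basin has full volume in $\Basin(\Lambda_i)$. It remains to identify the support. By \cite{LY}, the conditional measures of $\mu_i$ on unstable manifolds have positive densities. So $\supp(\mu_i)$ contains the unstable manifold of an orbit, hence a disc of dimension $\dim E^{cu}$ transverse to $E^{ss}$. The strong stable manifolds of the points of this disc cover an open set which meets $\Lambda_i$. Every point of this open set has its $\omega$-limit set in $\supp(\mu_i)$. By transitivity, $\supp(\mu_i)=\Lambda_i$.
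\qed

\subsection{Proof of Theorem~\ref{t.precise} for generic vector fields}\label{ss.generic}

Let $\cO_n$ be the set of $X\in\cU$ for which the union of the basins of the attractors has volume larger than $\Leb(M)-1/n$. It is open, because a compact subset of the basin of a robustly transitive attractor stays in the basin of its continuation. It is dense in $\cU$, because it contains the $C^2$ vector fields.

Let $V$ range over the closures of the finite unions of elements of a countable basis of $M$. Denote by $\Lambda^X_V$ the maximal invariant set of $X$ in $V$. Let $\cU_V$ be the interior of the set of $X\in\cU$ for which $\Lambda^X_V$ is a non-trivial attractor. By robust transitivity, each non-trivial attractor of $X\in\cU$ equals $\Lambda^X_V$ for some $V$ such that $X\in\cU_V$.

On $\cU_V$, the set $\Lambda^X_V$ varies upper semi-continuously and $E^{cu}$ varies continuously. By \eqref{e.ruelle} and Theorem~\ref{t.srb}, the set $\cS(\Lambda^X_V)$ is non-empty, compact, and varies upper semi-continuously. Fix a metric for the weak-$*$ topology. The two following conditions then define an open set $\cO_{V,n}\subset\cU_V$:
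\begin{itemize}
\item $\cS(\Lambda^X_V)$ has diameter less than $1/n$;
\item $\nu(B(z,1/n))>0$ for all $\nu\in\cS(\Lambda^X_V)$ and $z\in\Lambda^X_V$.
\end{itemize}
By Section~\ref{ss.smooth} it contains the $C^2$ vector fields of $\cU_V$, so it is dense in $\cU_V$. Hence
$$\cG=\bigcap_n\cO_n\ \cap\ \bigcap_{V,n}\Big(\cO_{V,n}\cup\big(\cU\setminus\overline{\cU_V}\big)\Big)$$
is a dense G$_\delta$ subset of $\cU$.

Each $X\in\cG$ satisfies item 1. For each of its non-trivial attractors $\Lambda_i$, the set $\cS(\Lambda_i)$ consists of a single measure, which is therefore ergodic, and whose support is $\Lambda_i$. Theorem~\ref{t.srb}(1) gives item 2.
\qed

\end{document}
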